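# Weyl semimetals with arbitrary charges from simple cubic lattices with periodic fluxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all configurations of Weyl points that periodic plaquette fluxes can produce in an ideal semimetal on the simple cubic lattice. The particles are spinless and hop only between nearest neighbors, with fixed amplitudes that may all be equal. Without an on-site potential, a set of positions and charges occurs if and only if a shift by half a reciprocal vector reverses the charges and the sum of their absolute values is a multiple of four. With a fixed checkerboard potential, whose strength belongs to an explicit dense set, every neutral configuration occurs. Each node is exactly twofold degenerate however large its charge, and there is no other state at the Fermi energy. Nodes of total absolute charge up to $N$ can be moved, split and merged by the fluxes within one unit cell of size polynomial in $N$. All results are derived analytically for the full lattice Hamiltonian.

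## I. Introduction

A Weyl point is an isolated touching of two bands in three dimensions. Its topological charge $N_w$ is the Chern number of the occupied states on a small sphere around it, with the sign fixed so that $H=\mathbf q\cdot\boldsymbol\sigma$ has $N_w=1$. The charge gives the jump of the Chern number between planes on the two sides of the point, and the net number of Fermi arcs ending at its projection [1]. On a lattice the charges add up to zero [2]. For unrestricted Bloch Hamiltonians this is the only condition on them [3]. It is a separate question which configurations can be reached when the lattice and the hopping amplitudes are given and only the magnetic fluxes can be changed.

Jiang [4] showed that staggered fluxes tune the number and the charge of the Weyl points of a spinless cubic lattice. That model, which includes next-nearest-neighbor hopping, has four points of charge $\pm1$ or two of charge $\pm2$. Weyl points were also studied in the $\pi$-flux lattice [5] and the three-dimensional Hofstadter model [6], and double Weyl points were obtained from non-Abelian potentials [7]. Crystal symmetries protect twofold nodes only up to charge four [8,9]. Within this range, Pang and Gao recently found that ten of the sixteen elementary neutral charge lists occur as symmetry-protected phases on their own [10]. Larger charges can be built by coupling several Weyl flavors in a chain [11], as in rhombohedral multilayer graphene [12], but this uses internal states and designed hopping matrices.

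In this work we solve the flux-tuning problem for the nearest-neighbor cubic lattice. We give necessary and sufficient conditions on the number, the charges and the positions of the nodes. Compared with Ref. [4], the charges are unbounded, every allowed configuration is reached, and no hopping beyond nearest neighbors is needed. The necessary conditions follow from the sublattice symmetry analyzed by Xiao and Zhao [13], by a parity argument like the one known for non-orientable Brillouin zones [14]. The main result is their sufficiency.

The construction borrows three known ideas: coupling of valleys by a commensurate modulation [15], couplings mediated by heavy states [16], and the flavor chain [11,12]. We add a solvable flux pattern with Weyl cones at prescribed momenta, and show that weak extra fluxes produce any coupling matrix among a chosen set of these cones. We then show that unequal cone velocities allow all lattice corrections that would split a high-charge node to be canceled exactly.

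## II. Lattice and Hamiltonian

There is one orbital on each site $\mathbf r=(x,y,z)\in\mathbb Z^3$, and

$$
(H\psi)(\mathbf r)=\sum_{\mu=x,y,z}t_\mu\left[e^{i\theta_\mu(\mathbf r)}\psi(\mathbf r+\mathbf e_\mu)+e^{-i\theta_\mu(\mathbf r-\mathbf e_\mu)}\psi(\mathbf r-\mathbf e_\mu)\right]+\Delta(-1)^{x+y}\psi(\mathbf r). \tag{1}
$$

Here $t_x=t_y=1$, and $t_z=t_\perp>0$ may also equal one. At $\Delta=0$ this is the lattice of Ref. [4] without its same-sublattice hoppings and with a general flux pattern. The numbers $t_\perp$ and $\Delta$ are fixed throughout, with

$$
\Delta=-2t_\perp\cos k_0,\qquad 0<k_0<\pi,\qquad Pk_0\in\pi\mathbb Z \tag{2}
$$

for some positive integer $P$. These values are dense in $(-2t_\perp,2t_\perp)$. They include $\Delta=t_\perp$ and also $\Delta=0$, for which we take $P=2$.

Only the phases are adjustable. They and the potential are periodic under a lattice $\Lambda$. For a basis $\mathbf b_1,\mathbf b_2,\mathbf b_3$ of $\Lambda$, the reduced coordinates of a wavevector are $k_l=\mathbf k\cdot\mathbf b_l$ mod $2\pi$. We call the system an *ideal Weyl semimetal* if the Bloch matrix has a zero eigenvalue at only finitely many points, each with a two-dimensional kernel and a nonzero charge.

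Our starting point is the following *parent* pattern. With $s=x+y$, let

$$
\theta_x=-\alpha_s,\qquad \theta_y=\alpha_s,\qquad \theta_z=\pi s,\qquad \alpha_{s+2n}=\alpha_s. \tag{3}
$$

Vertical plaquettes carry flux $\pi$, and horizontal ones form diagonal stripes of flux $2(\alpha_{s+1}-\alpha_s)$. The periods are $(1,-1,0)$, $(n,n,0)$ and $(0,0,1)$. Bloch states have the form $e^{i[p(x-y)+\rho s+k_zz]}\varphi_s$ with $\varphi_{s+2n}=\varphi_s$, where $p$ is defined mod $\pi$ and $\rho$ mod $\pi/n$. Separating even and odd $s$ gives

$$
H=\begin{pmatrix}\mu_z&D\\ D^\dagger&-\mu_z\end{pmatrix},\qquad
(D\varphi)_s=T_se^{i\rho}\varphi_{s+1}+T_{s-1}e^{-i\rho}\varphi_{s-1}, \tag{4}
$$

with $\mu_z=\Delta+2t_\perp\cos k_z$ and $T_s=2\cos(p-\alpha_s)$. Since $H^2=\mu_z^2+(DD^\dagger\oplus D^\dagger D)$, zero energy requires $k_z=\pm k_0$ and the vanishing of

$$
\det D=A(p)e^{in\rho}-(-1)^nB(p)e^{-in\rho},\qquad A=\prod_{s\ \rm even}T_s,\quad B=\prod_{s\ \rm odd}T_s. \tag{5}
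$$

The zeros can be prescribed. Choose any numbers with

$$
p_1<p_2<\dots<p_{2n}<p_1+\pi,\qquad \sum_j(-1)^jp_j=\frac\pi2. \tag{6}
$$

Let $f_o$ and $f_e$ be the products of $2\sin(p-p_j)$ over odd and even $j$, and set

$$
A=(f_e+f_o)/\sqrt2,\qquad B=(f_e-f_o)/\sqrt2. \tag{7}
$$

These functions have the product form required in Eq. (5). Indeed, $f_e$ alternates in sign at successive zeros of $f_o$, so $A$ and $B$ each have $n$ distinct real zeros mod $\pi$. After multiplication by $e^{inp}$ each is a polynomial of degree $n$ in $e^{2ip}$. Each is therefore a real constant times a product of $n$ factors $2\cos(p-\alpha_s)$. By Eq. (6), the coefficients of $e^{inp}$ in $f_e$ and $f_o$ have modulus one and differ in phase by $\pi/2$. The constants are thus $\pm1$, and a sign is absorbed by shifting one $\alpha_s$ by $\pi$.

The functions $A$ and $B$ have no common zero, and $A^2-B^2=2f_ef_o$. Hence $\det D$ has exactly one zero $(p_j,\rho_j)$ for each $j$, with $e^{2in\rho_j}=\pm1$, and no others. All $T_s(p_j)$ are nonzero. By the two-term recurrence in Eq. (4), there is one zero mode $u$ on the even sites and one zero mode $v$ on the odd sites. Neither vanishes anywhere on its own sublattice.

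We label by $(j,\epsilon)$ the node at $(p_j,\rho_j,\epsilon k_0)$, with $\epsilon=\pm$. By Jacobi's formula, $u^\dagger\delta D\,v$ is a nonzero constant times $\delta\det D$. With a suitable phase of $v$, the linearized Hamiltonian in the basis $(u,v)$ is

$$
h_{j\epsilon}(\mathbf q)=\begin{pmatrix}\epsilon m&\ell_j\\ \bar\ell_j&-\epsilon m\end{pmatrix},\qquad
m=-2t_\perp q_z\sin k_0,\qquad \ell_j=c_j(\tau_jq_p+iq_\rho), \tag{8}
$$

where $c_j>0$ and

$$
\tau_j=\frac1{2n}\,\partial_p\ln\left|\frac AB\right|_{p_j}=\frac1n\prod_{l\ne j}\left[\sin(p_j-p_l)\right]^{(-1)^{l-j}}. \tag{9}
$$

The factors with $l>j$ are negative and the rest positive, so $\operatorname{sgn}\tau_j=(-1)^j$. The parent is thus an ideal semimetal with $4n$ Weyl cones, of charges $\epsilon(-1)^j$. For $n=1$ it is the $\pi$-flux lattice.

## III. Allowed configurations of Weyl points

A *configuration* is a finite nonempty set of distinct points of $(\mathbb R/2\pi\mathbb Z)^3$ with nonzero integer charges. It is *realized* if some periodic choice of phases makes Eq. (1) an ideal Weyl semimetal with exactly these charges and reduced coordinates, in some basis of its period lattice. Our main results are as follows.

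**(A)** *For $\Delta=0$, a configuration is realized if and only if (i) translation by some nonzero vector in $\{0,\pi\}^3$ maps its points onto themselves and reverses every charge, and (ii) the sum of the absolute values of the charges is divisible by four.*

**(B)** *For each $\Delta\ne0$ in Eq. (2), a configuration is realized if and only if its charges add up to zero.*

In both cases the unit cell can be chosen primitive for the flux pattern. For example, fluxes alone give a semimetal whose only nodes have charges $\{6,-6\}$ or $\{5,3,-5,-3\}$, but never $\{1,-1\}$ or $\{5,-5\}$. With $\Delta=t_\perp=1$ they also give the last two lists, and lists such as $\{7,-4,-3\}$.

Sufficiency will be deduced from a statement about tuning in a fixed unit cell. Let $\mathbf Q=(\pi,\pi,\pi)$.

**(C)** *Fix even integers $N\ge2$ and $\nu$ with $|\nu|\le N$, where $\nu=0$ if $\Delta\ne0$. There are a lattice $\Lambda$ with $O(N^6)$ sites per cell and $\Lambda$-periodic phases $\theta^0$ with the following property. Take any distinct points $\boldsymbol\kappa_i\in\mathbb R^3$ and nonzero integers $N_i$ with $\sum_iN_i=\nu$ and $\sum_i|N_i|\le N$. For all sufficiently small $\eta>0$, there are $\Lambda$-periodic phases $\theta^0+O(\eta^4)$, given by a convergent power series in $\eta$, for which the system is an ideal Weyl semimetal. Its nodes are the points $\eta^6\boldsymbol\kappa_i$ with charges $N_i$ and, if $\Delta=0$, the points $\eta^6\boldsymbol\kappa_i+\mathbf Q$ with charges $-N_i$. Near a node, the absolute energies of the two touching bands lie between two positive multiples of $|q_z|+|\mathbf q_\perp|^{|N_i|}$.*

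We first prove necessity. In (B) it is the Nielsen-Ninomiya theorem [2]. For (A), multiplication by $(-1)^{x+y+z}$ reverses the energy and shifts $\mathbf k$ by $\mathbf Q$ [13]. The positive- and negative-energy states have opposite Chern numbers on any closed surface that avoids the nodes, because together they form a trivial bundle. Therefore

$$
N_w(\mathbf k+\mathbf Q)=-N_w(\mathbf k). \tag{10}
$$

The reduced coordinates of $\mathbf Q$ lie in $\{0,\pi\}^3$. They cannot all vanish, since all charges would then be zero. This gives (i).

Now choose the basis so that these coordinates are $(0,0,\pi)$. Let $C(k_3)$ be the Chern number of the negative-energy states on a plane of fixed $k_3$ without nodes. The same symmetry gives $C(k_3+\pi)=-C(k_3)$. With a suitable orientation of the planes, the charge between them is

$$
\sum_{k_3<k_{3,i}<k_3+\pi}N_i=C(k_3+\pi)-C(k_3)=-2C(k_3). \tag{11}
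$$

This slab contains one node of each pair related by Eq. (10). The sum of $|N_i|$ over the slab is even by Eq. (11), which gives (ii).

## IV. Coupling of the Weyl cones by fluxes

We will repeatedly eliminate states, using the following standard facts. Let $\mathcal H(\mathbf q)$ be a Hermitian block matrix whose block $\mathcal H_{22}$ is invertible throughout a ball. A triangular matrix with unit diagonal makes $\mathcal H$ congruent to $F\oplus\mathcal H_{22}$, where the Schur complement $F$ and its first variation are

$$
F=\mathcal H_{11}-\mathcal H_{12}\mathcal H_{22}^{-1}\mathcal H_{21},\qquad
\delta F=\Psi^\dagger\,\delta\mathcal H\,\Psi,\qquad
\Psi=\begin{pmatrix}1\\-\mathcal H_{22}^{-1}\mathcal H_{21}\end{pmatrix}. \tag{12}
$$

The block $\mathcal H_{22}$ has zero Chern number on every sphere in the ball. Hence $\mathcal H$ and $F$ have the same nodes, kernel dimensions and charges. Their small eigenvalues agree up to bounded positive factors. No approximation is involved.

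### A. Folding

Take $n=5N/2$ if $\Delta=0$ and $n=9N/2$ otherwise. Cones with $j\le N$ are called *light*. The other indices form the *heavy pairs* $(N+1,N+2),(N+3,N+4),\dots$.

We select a set of cones to be folded onto one point. For $\Delta\ne0$ all cones are selected. For $\Delta=0$ we select one cone $(j,\epsilon_j)$ for each $j$, choosing the light signs so that $\sum_{j\le N}(-1)^j\epsilon_j=\nu$. In either case there are as many heavy pairs as selected light states, counting two states per cone. Assign one pair to each light state $b$. If $b$ lies in the plane $k_z=\epsilon k_0$, the two cones of its pair in the opposite plane are called the *mediator* of $b$. For $\Delta=0$ the mediators are the selected heavy cones, so $\sum_{j\le2n}(-1)^j\epsilon_j=\nu$.

Let $\Lambda$ be generated by $(2n,2n,0)$, $(0,0,P)$ and a third vector $\mathbf a$, and restrict the $p_j$ as follows:

$$
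\begin{aligned}
\Delta=0:&\quad \mathbf a=(M,-M,1),\quad p_j\in\tfrac\pi M\left(\mathbb Z-\tfrac{\epsilon_j}4\right),\quad M\equiv\tfrac\nu2 \pmod 2,\\
\Delta\ne0:&\quad \mathbf a=(M,-M,0),\quad p_j\in\tfrac\pi M\mathbb Z,\quad M\ \text{even}.
\end{aligned} \tag{13}
$$

The parity of $M$ ensures that, when $p_1,\dots,p_{2n-1}$ lie on their grids, so does the value of $p_{2n}$ fixed by Eq. (6). Every selected cone has Bloch factors $1$, $e^{iPk_0}$ and $1$ under the three generators. All of them therefore fold onto one point $\mathbf K$. For $\Delta=0$ the remaining cones fold onto the distinct point $\mathbf K+\mathbf Q$.

We need two further conditions:

- (G1) The differences $p_i-p_j$, over ordered pairs $i\ne j$, are distinct mod $\pi$.
- (G2) The numbers $\tau_j^2$ are distinct.

Neither fails identically on the hyperplane $\sum_j(-1)^jp_j=\pi/2$. A coincidence in (G1) is a nontrivial linear relation among at most four variables, whereas the hyperplane involves all $2n>4$. For (G2), given $i\ne j$, choose $l\ne j$ of parity opposite to $i$. Approach a point of the hyperplane where $p_i=p_l$ is the only coincidence mod $\pi$. By Eq. (9), $\tau_i$ diverges while $\tau_j$ stays finite.

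Multiply together the sines that express (G1) and the differences $\tau_i^2-\tau_j^2$, with denominators cleared. The result is a nonzero trigonometric polynomial in $p_1,\dots,p_{2n-1}$, of degree $O(n^3)$ in each variable. Such a polynomial cannot vanish on a product grid whose sides have more points than twice that degree. The box $|p_j-j\pi/(2n)|\le\pi/(8n^2)$, $j<2n$, respects the ordering in Eq. (6) and has at least $M/(4n^2)-1$ grid points per side. So all conditions can be met with $M=O(n^5)$. The cell has $4nMP=O(N^6)$ sites.

### B. First-order couplings

Change the phases by a small $\Lambda$-periodic $\delta\theta$. The first-order matrix element between zero modes $\psi,\phi$ at $\mathbf K$ is $\sum\delta\theta_\mu(\mathbf r)J_\mu(\mathbf r)$, summed over the links of a cell, with

$$
J_\mu(\mathbf r)=it_\mu\left[\bar\psi(\mathbf r)e^{i\theta_\mu(\mathbf r)}\phi(\mathbf r+\mathbf e_\mu)-\bar\psi(\mathbf r+\mathbf e_\mu)e^{-i\theta_\mu(\mathbf r)}\phi(\mathbf r)\right]. \tag{14}
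$$

Let $\psi$ belong to $(i,\epsilon)$ and $\phi$ to $(j,\epsilon')$, with $i\ne j$. There are four such currents, all $\Lambda$-periodic.

The $uu$ and $vv$ currents live on the vertical links of even and odd columns, respectively. They are proportional to $e^{i\epsilon'k_0}-e^{-i\epsilon k_0}$, so they are nonzero exactly when $\epsilon=\epsilon'$.

The $uv$ and $vu$ currents live on horizontal links and are nonzero. At a site with even $s$, their ratios $J_x/J_y$ are $e^{2i(p_j-\alpha_s)}$ and $e^{-2i(p_i-\alpha_s)}$. They could be proportional only if $2\alpha_s=p_i+p_j$ mod $\pi$ for all even $s$. This is impossible, because these $n\ge3$ angles are distinct mod $\pi$.

The nonzero currents are thus linearly independent. A suitable linear combination $\vartheta$ of their complex conjugates gives any prescribed values to the sums $\sum\vartheta J$. We take the real modulation $\delta\theta=\vartheta+\bar\vartheta$.

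Under the parent translations $(1,-1,0)$ and $(0,0,1)$, the current acquires the factors $e^{2i(p_j-p_i)}$ and $e^{i(\epsilon'-\epsilon)k_0}$. A function with a nontrivial factor sums to zero over the cell. By (G1), $\vartheta$ therefore contributes only to the ordered index pair $(i,j)$, and $\bar\vartheta$ only to $(j,i)$. For $\Delta\ne0$ the factors $1$ and $e^{\pm2ik_0}$ are distinct, so $\epsilon'-\epsilon$ is fixed as well. We obtain three rules:

1. Between selected cones with different indices in the same plane, any $2\times2$ coupling block can be produced.
2. Between selected cones with different indices in opposite planes, any block with zero diagonal can be produced.
3. No other block appears, apart from the Hermitian conjugate, with one exception. For $\Delta\ne0$, a block of the first kind is accompanied by a *twin* between the same two indices in the other plane. By Eq. (14), the twin has the same off-diagonal entries and opposite diagonal entries.

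### C. Effective Hamiltonian of the light cones

The entries missing from these rules are supplied by the heavy cones. First we gap them. Coupling two cones $i,j$ of a heavy pair in one plane by the block $\sigma_x$ gives a matrix of the form (4), with

$$
D=\begin{pmatrix}\ell_i&1\\1&\ell_j\end{pmatrix},\qquad
\operatorname{Re}\det D=c_ic_j(\tau_i\tau_jq_p^2-q_\rho^2)-1\le-1, \tag{15}
$$

since $\tau_i\tau_j<0$. The pair is gapped for all $\mathbf q$, and the gap grows linearly at large $|\mathbf q|$. The same holds for the blocks $\sigma_x\pm\gamma$ if $\gamma>0$ is small. We use $g=\sigma_x+\gamma$, because all four entries of $g^{-1}=(\sigma_x-\gamma)/(1-\gamma^2)$ are nonzero.

Let $\delta\theta_G$ produce $g$ in every mediator, and let $G$ be the resulting matrix on the heavy states, twins included. Write $h_{\rm lt}$ and $h_{\rm hv}$ for the direct sums of Eq. (8) over the selected light and heavy cones. By scaling,

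$$
\left\|[h_{\rm hv}(\mathbf q)+\eta^4G]^{-1}\right\|\le \frac{\rm const}{|\mathbf q|+\eta^4}. \tag{16}
$$

Now let $W$ be any Hermitian matrix on the light states. For each light state $b$, couple $b$ with strength one to the second cone of its mediator. Also couple every light state $a$ with strength $y_{ab}$ to the first cone of that mediator. In each case use the heavy state on the sublattice opposite to that of the light state, which rules 1 and 2 both allow. Call the modulation $\delta\theta_X$ and the full light-heavy block $X$.

The matrix $G^{-1}$ connects only the first cone of a pair to the second. The coupling of $b$ to the second cone joins opposite planes and has no twin. Twin couplings therefore reach only first cones outside the mediators, and drop out of $XG^{-1}X^\dagger$. It follows that

$$
(XG^{-1}X^\dagger)_{ab}=y_{ab}\Gamma_{ab}+\overline{y_{ba}\Gamma_{ba}}, \tag{17}
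$$

where $\Gamma_{ab}\ne0$ is an entry of $g^{-1}$. The choice $y_{ab}=-W_{ab}/(2\Gamma_{ab})$ gives $-XG^{-1}X^\dagger=W$. The modulation $\delta\theta_X$ is an affine function of $W$.

We add to the parent the phases

$$
\delta\theta=\eta^4\,\delta\theta_G+\eta^5\,\delta\theta_X(W), \tag{18}
$$

with $W$ in a bounded set. For $\mathbf q=\mathbf k-\mathbf K$ in a small fixed ball $|\mathbf q|\le q_0$, eliminate all states outside the parent kernel. The result is analytic in $(\mathbf q,W,\eta)$ and equals

$$
\begin{pmatrix}h_{\rm lt}(\mathbf q)&\eta^5X\\ \eta^5X^\dagger&h_{\rm hv}(\mathbf q)+\eta^4G\end{pmatrix}+O(|\mathbf q|^2+\eta^8). \tag{19}
$$

By Eq. (16), the heavy block is invertible on the whole ball if $q_0$ and $\eta>0$ are small. Eliminating it leaves $h_{\rm lt}(\mathbf q)+O(|\mathbf q|^2+\eta^6)$. For small $q_0$ and a large fixed $R$, this matrix is invertible when $R\eta^6\le|\mathbf q|\le q_0$.

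Outside the balls of radius $q_0$ around its nodes the parent is gapped, and it remains so for small $\eta$. All zero-energy states thus lie within $R\eta^6$ of $\mathbf K$, apart from their images near $\mathbf K+\mathbf Q$ when $\Delta=0$.

In the remaining region put $\mathbf q=\eta^6\boldsymbol\kappa$. The light, mixed and heavy blocks of Eq. (19) are $\eta^6[h_{\rm lt}(\boldsymbol\kappa)+O(\eta^2)]$, $\eta^5[X+O(\eta^3)]$ and $\eta^4[G+O(\eta^2)]$. The exact Schur complement on the light states, divided by $\eta^6$, is therefore

$$
H_{\rm eff}(\boldsymbol\kappa;W,\eta)=h_{\rm lt}(\boldsymbol\kappa)+W+O(\eta^2),\qquad|\boldsymbol\kappa|\le R. \tag{20}
$$

It is jointly analytic in all its arguments, including at $\eta=0$.

## V. Evolution of Weyl points

### A. Merging of the cones

For each light cone with $\epsilon=-$, interchange its two states and change the sign of one. Every light cone then has the form (8) with $+m$ in the upper corner and with $\tau_j$ replaced by $\epsilon\tau_j$. We call this number its *slope*; its sign is the charge of the cone. By (G2), cones of equal charge have different slopes.

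Assign to each target point $\boldsymbol\kappa_i$ its own group of $w=|N_i|$ light cones of charge $\operatorname{sgn}N_i$. The assumptions of (C) guarantee enough cones, and leave equally many of each charge unused. We define a block-diagonal matrix $W_0$ as follows. The unused cones are gapped in pairs as in Eq. (15). In group $i$, whose cones we renumber $1,\dots,w$, the block of $h_{\rm lt}+W_0$ is the flavor chain [11,12]

$$
\begin{pmatrix}m(\boldsymbol\xi)&\mathcal D\\ \mathcal D^\dagger&-m(\boldsymbol\xi)\end{pmatrix},\qquad
\mathcal D_{jj}=\ell_j(\boldsymbol\xi),\quad \mathcal D_{j,j+1}=-1,\quad \boldsymbol\xi=\boldsymbol\kappa-\boldsymbol\kappa_i, \tag{21}
$$

with the other entries of $\mathcal D$ zero. This block is singular only at $\boldsymbol\xi=0$, where its kernel is spanned by $u_w$ and $v_1$. We take $R>\max_i|\boldsymbol\kappa_i|$.

Near $\boldsymbol\kappa_i$, eliminate from $H_{\rm eff}$ all states but these two, and call the result $F_i(\boldsymbol\xi;W,\eta)$. Define the partial products

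$$
\Pi_l=\ell_1\ell_2\cdots\ell_l,\qquad \Pi'_l=\ell_w\ell_{w-1}\cdots\ell_{w-l+1},\qquad \Pi_0=\Pi'_0=1.
$$

At $W=W_0$, $\eta=0$ and $\xi_z=0$, the two columns of $\Psi$ in Eq. (12) are $\sum_j\bar\Pi'_{w-j}u_j$ and $\sum_j\Pi_{j-1}v_j$. This is checked by applying Eq. (21), which sends them to $\bar\Pi_wv_1$ and $\Pi_wu_w$. Using Eq. (12) also for the derivative with respect to $m$, we find

$$
F_i(\boldsymbol\xi;W_0,0)=F_*+O(|\boldsymbol\xi||\xi_z|),\qquad
F_*=\begin{pmatrix}m&\Pi_w\\ \bar\Pi_w&-m\end{pmatrix}. \tag{22}
$$

The factors of $\Pi_w$ all wind in the same direction, so $F_*$ has charge $N_i$. Its eigenvalues $\pm(m^2+|\Pi_w|^2)^{1/2}$ are comparable in size to

$$
\omega(\boldsymbol\xi)=|\xi_z|+|\boldsymbol\xi_\perp|^w.
$$

### B. Exact cancellation of the lattice corrections

The remainder in Eq. (20), however small, would in general split this node and create Fermi pockets. We prevent this by adjusting $W$ so that, for every $i$,

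$$
\text{all Taylor coefficients of }F_i(\boldsymbol\xi_\perp,\xi_z=0)\text{ of degree less than }w\text{ vanish.} \tag{23}
$$

These are finitely many real analytic equations, and they hold at $(W_0,0)$. We show that their derivative with respect to $W$ is onto at this point.

By Eq. (12), a variation $\delta W$ inside group $i$ changes only $F_i$ to first order. On the plane $\xi_z=0$ the change is

$$
\begin{aligned}
\delta F_{12}&=\sum_{j,k}\delta W(u_j,v_k)\,\Pi'_{w-j}\Pi_{k-1},\\
\delta F_{11}&=\sum_{j,k}\delta W(u_j,u_k)\,\Pi'_{w-j}\bar\Pi'_{w-k},\\
\delta F_{22}&=\sum_{j,k}\delta W(v_j,v_k)\,\bar\Pi_{j-1}\Pi_{k-1}.
\end{aligned} \tag{24}
$$

For each $d<w$, the $d+1$ products $\Pi_l\Pi'_{d-l}$, $0\le l\le d$, form a basis of the homogeneous complex polynomials of degree $d$ in $(\xi_p,\xi_\rho)$. To see this, suppose that a linear combination vanishes, and let $l$ be the smallest index with a nonzero coefficient. Divide by $\Pi_l$ and restrict to the complex line $\ell_{l+1}=0$. Only the term $\Pi'_{d-l}$ survives. Its factors have indices at least $w-d+l+1>l+1$. None vanishes identically on this line, because the slopes are distinct. This is a contradiction.

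The same argument applies to the products $\Pi_l\bar\Pi_{d-l}$ and $\Pi'_l\bar\Pi'_{d-l}$. Conjugation reverses a slope, and all slopes in the group have the same sign, so no $\ell_j$ is proportional to any $\bar\ell_k$.

Consequently $\delta F_{12}$ can be any complex polynomial of degree less than $w$. The entries $\delta F_{11}$ and $\delta F_{22}$ can be any real polynomials of such degree: represent the polynomial by a complex coefficient matrix and take its Hermitian part. The three entries use independent blocks of $\delta W$, and different nodes use different groups. The derivative is therefore onto.

Restrict $W-W_0$ to a subspace on which the derivative is bijective. The analytic implicit function theorem then gives a convergent series $W(\eta)=W_0+O(\eta)$ that solves Eq. (23) at all nodes at once.

On a fixed small ball, the difference $F_i(\boldsymbol\xi;W(\eta),\eta)-F_i(\boldsymbol\xi;W_0,0)$ and its derivatives up to order $w$ are $O(\eta)$. Both terms obey Eq. (23), so Taylor's theorem bounds the difference by a constant times $\eta\,\omega$. Together with Eq. (22), this gives

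$$
\|F_i(\boldsymbol\xi;W(\eta),\eta)-F_*\|\le{\rm const}\,(|\boldsymbol\xi|+\eta)\,\omega(\boldsymbol\xi). \tag{25}
$$

If the ball and $\eta$ are small, the right side is at most half the absolute value of the eigenvalues of $F_*$. Then $F_i$ vanishes at $\boldsymbol\xi=0$ and is invertible elsewhere in the ball. The same is true along the straight path from $F_*$ to $F_i$. The node is thus exactly twofold and isolated, and it has charge $N_i$ and the stated dispersion.

On the rest of $|\boldsymbol\kappa|\le R$, the matrix $h_{\rm lt}+W_0$ is uniformly invertible, and so is $H_{\rm eff}$ for small $\eta$. Section IV C excludes zeros elsewhere, and Eq. (10) gives the partner nodes when $\Delta=0$. Finally, adding $K_\mu$ to every phase $\theta_\mu$ changes no flux and moves $\mathbf K$ to the origin. This proves (C).

### C. Arbitrary positions

Take a configuration that obeys the conditions of (A) or (B). In case (A), keep one point of each pair. By (ii), the charges $N_i$ of these points have an even sum $\nu$. In case (B), keep all points. Let $\Lambda$ be the lattice of (C) for an even $N\ge\sum_i|N_i|$, and choose a basis $\mathbf b_l$ of it. In case (A), choose the basis so that $\mathbf Q$ has the prescribed reduced coordinates. This is possible because integer changes of basis act transitively on the nonzero vectors mod 2.

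Choose $\boldsymbol\kappa_i$ so that $\boldsymbol\kappa_i\cdot\mathbf b_l$ are the prescribed coordinates, and apply (C) with $\eta^6=1/L$, where $L$ is a large odd integer. In the basis $L\mathbf b_l$ of $L\Lambda$, the nodes have exactly the required coordinates, and those of $\mathbf Q$ are unchanged. The nodes remain twofold after this folding, because the prescribed points are distinct. This proves (A) and (B).

To make the larger cell primitive, keep $\eta$ fixed and add a small phase $\zeta\ne0$ to one link per cell of $L\Lambda$. At $\zeta=0$, the extra folded bands near each node form a decoupled invertible block. Eliminating them too gives matrices $F_i$ that are analytic in $\zeta$ and reduce to the previous ones at $\zeta=0$. By continuity, the derivative of Eq. (23) with respect to $W$ is still onto at the chosen small $\eta$. We can therefore solve Eq. (23) again for small $\zeta$. The estimate (25), on a smaller ball, and the gap away from the nodes persist, so the configuration is unchanged.

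The flux is now $\Phi_0+\zeta\Phi_1$, where $\Phi_0$ is $\Lambda$-periodic and $\Phi_1=\pm1$ on the four plaquettes around each marked link. Suppose that a translation $T$ preserves it. Then $T\Phi_1-\Phi_1$ is $\Lambda$-periodic, but is nonzero on at most eight plaquettes per large cell. For $L^3>8$ it must vanish, which forces $T\in L\Lambda$.

## VI. Fermi arcs and remarks on realization

For $\Delta=0$, Eq. (11) expresses the Chern number of every gapped plane of fixed $k_3$ through the charges alone. Planes of fixed $k_1$ or $k_2$ are mapped to themselves by $\mathbf Q$ and have Chern number zero. In a semimetal with a single pair of charges $\pm2C$, the planes on the two sides of a node have Chern numbers $C$ and $-C$. By the bulk-edge correspondence, a net number $|C|$ of Fermi arcs leaves the projected node on each side, on a surface parallel to $\mathbf b_3$. By (A), every $C\ne0$ occurs. The Chern numbers always average to zero, so the anomalous Hall phases of Ref. [4] depend on its same-sublattice hopping.

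The parent semimetal needs only the striped phases (3), which are found from the zeros of the explicit functions (7). The general construction needs control of individual link phases. Such control has been proposed for qubit lattices in any dimension [17], and synthetic vector potentials have been demonstrated in a two-dimensional superconducting array [18].

Two limitations should be noted. First, the high-charge nodes are tuned and are not protected by symmetry. A small error in the fluxes conserves the charge enclosed by a sphere around each node, but will in general split the node and shift it from zero energy. There is thus no conflict with Refs. [8–10], although (B) includes lists such as $\{4,-2,-2\}$ that Ref. [10] excludes as symmetry-protected phases. Second, the cells are large and the energy scale $\eta^6$ is small. The bound $O(N^6)$ has not been optimized, and it refers to (C), not to the larger cells used to prescribe positions throughout the zone.

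## VII. Summary

We have classified the ideal Weyl semimetals that periodic fluxes produce on the spinless nearest-neighbor cubic lattice. Fluxes alone give exactly those configurations whose charges are reversed by a shift of half a reciprocal vector and whose total absolute charge is a multiple of four. With one fixed checkerboard potential they give every configuration permitted by the Nielsen-Ninomiya theorem.

The construction has three steps. (i) A striped flux pattern creates many Weyl cones at prescribed momenta and with different slopes. (ii) Weak flux modulations gap some of the cones, which then mediate an arbitrary coupling among the others. (iii) The remaining cones merge into nodes of the desired charges and positions, and their unequal slopes provide enough freedom to keep each node exactly twofold on the lattice.

## References

[1] X. Wan, A. M. Turner, A. Vishwanath, and S. Y. Savrasov, Phys. Rev. B **83**, 205101 (2011).

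[2] H. B. Nielsen and M. Ninomiya, Nucl. Phys. B **185**, 20 (1981).

[3] V. Mathai and G. C. Thiang, Commun. Math. Phys. **355**, 561 (2017).

[4] J.-H. Jiang, Phys. Rev. A **85**, 033640 (2012); arXiv:1112.5943.

[5] T. Dubček *et al.*, Phys. Rev. Lett. **114**, 225301 (2015).

[6] P. Fontana and A. Trombettoni, arXiv:2403.03047.

[7] L. Lepori, I. C. Fulga, A. Trombettoni, and M. Burrello, Phys. Rev. A **94**, 053633 (2016).

[8] C. Fang, M. J. Gilbert, X. Dai, and B. A. Bernevig, Phys. Rev. Lett. **108**, 266802 (2012).

[9] T. Zhang, R. Takahashi, C. Fang, and S. Murakami, Phys. Rev. B **102**, 125148 (2020).

[10] K.-X. Pang and Y. Gao, "Irreducible Weyl semimetals," arXiv:2609.37927.

[11] R. M. A. Dantas, F. Peña-Benitez, B. Roy, and P. Surówka, Phys. Rev. Research **2**, 013007 (2020).

[12] H. Min and A. H. MacDonald, Phys. Rev. B **77**, 155416 (2008).

[13] R. Xiao and Y. X. Zhao, "Revealing the spatial nature of sublattice symmetry," arXiv:2404.11398.

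[14] A. Grossi e Fonseca *et al.*, "Weyl points on non-orientable manifolds," arXiv:2310.18485; T. Douwes and M. Stålhammar, arXiv:2511.22303.

[15] C.-Y. Hou, C. Chamon, and C. Mudry, Phys. Rev. Lett. **98**, 186809 (2007).

[16] J. Kempe, A. Kitaev, and O. Regev, SIAM J. Comput. **35**, 1070 (2006).

[17] E. Kapit, Phys. Rev. A **87**, 062336 (2013).

[18] I. T. Rosen *et al.*, Nat. Phys. (2024), doi:10.1038/s41567-024-02661-3.
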